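\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\od}{\mathit{out}}
\newcommand{\id}{\mathit{in}}

\title{Sharp Conditions for Winning a Single-Elimination Tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A player is a single-elimination (SE) winner if some seeding makes it the champion. We strengthen both the structural theorem and the random-model theorems of Kim, Suksompong, and Vassilevska Williams on SE winners. First, we give a sufficient condition that contains their condition for kings and interpolates tightly between kings of high out-degree and superkings. Second, we find the sharp threshold for all $n$ players of a random tournament to be SE winners. An upset probability of $(1+o(1))\log_2 n/n$ suffices, where the best previous bound for the generalized random model was $80\ln n/n$. When only a fixed fraction, greater than one half, of each player's matches are random, we again obtain the sharp constant; there the previous bound had order $\sqrt{\log n/n}$. In fact, once the noise exceeds half of the threshold by a constant factor, with high probability the SE winners are exactly the players with at least $\log_2 n$ wins, and one half is optimal. For the Condorcet Random Model we also determine the limit law at the threshold and count the players who cannot win below it.
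\end{abstract}

\section{Introduction}

In a single-elimination (SE) tournament, the players are placed at the leaves of a balanced binary tree, and the winner of each match moves up one level. Even when the outcome of every possible match is known, the champion may depend on this placement, which is called the seeding. The \emph{tournament fixing problem} asks whether a given player is an \emph{SE winner}, that is, whether it wins under some seeding \cite{VAS09,V10}. The problem is NP-complete \cite{AGM14}. See \cite{S21} for a survey and \cite{LPWX26} for recent parameterized algorithms.

One response to this hardness is to look for conditions that guarantee a winning seeding. A \emph{king} is a player who reaches every other player by a path of at most two wins. Vassilevska Williams \cite{V10} proved that a king $v$ is an SE winner if it has at least $n/2$ wins, or if it is a \emph{superking}: everyone who beats $v$ loses to at least $\log n$ players whom $v$ beats. Stanton and Vassilevska Williams \cite{SV11a} extended the first condition, and Kim, Suksompong, and Vassilevska Williams \cite{KSV17} combined these results into one theorem. Conditions of other kinds, involving matchings, $3$-kings, or acyclic neighborhoods, appear in \cite{SV11b,KV15,KSV17,LPWX26}.

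A second response is to study random instances. In the Condorcet Random (CR) Model the players are ranked, and each match is won by the weaker player independently with probability $p$. Following \cite{V10,SV11a}, it was shown in \cite{KSV17} that with high probability every player is an SE winner when $p\ge 64\ln n/n$. That paper also introduced a model in which each player has at least $(1/2+\Delta)n$ random matches, with arbitrary probabilities in $[p,1-p]$, and the other results are fixed. For this model it required $p$ of order $\sqrt{\log n/(\Delta n)}$. Manurangsi and Suksompong \cite{MS21} showed that $p\ge80\ln n/n$ suffices when all matches are random (the \emph{generalized random model}), and they later allowed constraints on seeded players \cite{MS22}. To our knowledge, these are the best previous bounds.

\paragraph{Results}
The theorem of \cite{KSV17} sorts the strong opponents of a king $v$ into two classes: those who lose to at least $\log n$ players whom $v$ beats, and all the rest. Theorem~\ref{thm:king} makes use of every intermediate value. For example, if everyone who beats $v$ loses to at least $d$ players whom $v$ beats, then $n/2^d+d-1$ wins are enough for $v$, and this number cannot be lowered. The cases $d=1$ and $d=\log n$ are the two theorems of \cite{V10}.

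Our main result, Theorem~\ref{thm:main}, concerns the general model of \cite{KSV17}. Let $\mu$ be $p$ times the least number of random matches of any player. If $\mu\ge(1/2+\varepsilon)\log n$, then with high probability the trivial necessary condition of having $\log n$ wins is also sufficient, for all players at once. It follows that every player is an SE winner as soon as
\[
\mu\ \ge\ \log n+\sqrt{\log n\cdot\ln\log n}.
\]
This replaces the constants $64$ and $80$ above by the optimal constant $1/\ln2\approx1.44$. For fixed $\Delta<1/2$ it lowers the required noise by a factor of order $\sqrt{n/\log n}$. Theorem~\ref{thm:cr} gives the limit law at the threshold in the CR Model, counts the non-winners below it, and shows that the constant $1/2$ cannot be reduced.

The proofs yield polynomial-time algorithms, deterministic in Section~\ref{sec:struct} and randomized in Section~\ref{sec:random}.

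\paragraph{Preliminaries and Notation}
Throughout, $T$ is a tournament on a set $V$ of $n=2^k$ players, and $\log$ has base $2$. If $u$ beats $w$, we write $u\to w$ and call $w$ a \emph{victim} of $u$. The sets $N_{out}(u)$ and $N_{in}(u)$ consist of the victims of $u$ and of the players who beat $u$. Their sizes are $\od(u)$ and $\id(u)$, and a subscript $S$ restricts the count to $S$. Any $s$ players win on average $(s-1)/2$ matches among themselves, which gives the following standard fact.

\begin{fact}\label{fact}
For $S\subseteq V$ and $t\ge0$, at most $2t+1$ players $u\in S$ have $\od_S(u)\le t$. The same holds for $\id_S$.
\end{fact}

A \emph{$j$-block} is a set of $2^j$ players with a seeding. Two disjoint $j$-blocks merge into a $(j+1)$-block won by one of their winners. A $j$-block won by $w$ consists of $w$ and, for each $0\le i<j$, an $i$-block won by a victim of $w$. This is the binomial arborescence description of \cite{V10}.

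An event holds \emph{with high probability} if its probability tends to $1$ with $n$. We use the Chernoff bounds $\Pr[X\le m-t]\le e^{-t^2/(2m)}$ and $\Pr[X\ge m+t]\le e^{-t^2/(2m+t)}$ for a sum $X$ of independent indicators with mean $m$.

\section{Structural Results}\label{sec:struct}

Let $A=N_{out}(v)$ and $B=N_{in}(v)$. The theorem of \cite{KSV17} states that a king $v$ is an SE winner if fewer than $|A|$ players $b\in B$ have both $\od(b)>|A|$ and $\id_A(b)<\log n$. We allow the number of such players to grow exponentially with $\id_A(b)$. For $0\le d\le a$, put
\[
f(d,a)=2^d(a-d+1)-a-1=(2^d-1)(a-d+1)-d .
\]
Then $f(0,a)=0$ and $f(1,a)=a-1$. Also $f$ is nondecreasing in $d$, since $f(d+1,a)-f(d,a)=2^d(a-d-1)$.

\begin{theorem}\label{thm:king}
Let $v$ be a player, $A=N_{out}(v)$, and $a=|A|$. Suppose that for every $0\le d\le a$, at most $f(d,a)$ players $b\in N_{in}(v)$ have both $\od(b)>a$ and $\id_A(b)\le d$. Then $v$ is an SE winner, and a winning seeding can be found in polynomial time.
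\end{theorem}

This contains the theorem of \cite{KSV17}. Under their hypothesis the count is $0$ for $d=0$, at most $a-1\le f(d,a)$ for $1\le d<\log n$, and at most $n-a-1\le f(d,a)$ for $d\ge\log n$. As in \cite{V10,SV11a,KSV17}, we build each round from a maximal matching. The new ingredients are the invariant and the order in which the players are matched and paired.

\begin{proof}
For $b\in B=N_{in}(v)$, the inequality $\od(b)\le a$ is equivalent to $\od_B(b)<\id_A(b)$. So $B$ has a partition $H\cup J$ such that, with $H_d=\{b\in H:\id_A(b)\le d\}$,
\begin{enumerate}
\item[(i)] $\od_B(j)<\id_A(j)$ for all $j\in J$;
\item[(ii)] $|H_d|\le f(d,a)$ for all $0\le d\le a$.
\end{enumerate}
We construct a round that $v$ survives and that preserves (i) and (ii). The theorem then follows by induction. Let $n\ge2$. Then $a\ge1$, since otherwise (i) and (ii) force $B=\emptyset$.

List $H$ in nondecreasing order of $\id_A$, followed by $J$. Scan the list, and match each player to an unmatched member of $A$ who beats it, whenever there is one. Let $m$ be the number of pairs formed.
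\begin{itemize}
\item \emph{Case 1: $m<a$.} Keep all pairs, and let $v$ play an unmatched member of $A$.
\item \emph{Case 2: $m=a$.} Discard the last pair $(x^*,b^*)$, where $x^*\in A$, and let $v$ play $x^*$.
\end{itemize}
Call a member of $B$ \emph{free} if it is not in a kept pair. Pair the free players consecutively in list order, and pair the remaining members of $A$ arbitrarily. If one player is left on each side, they play each other. This happens only in Case 1, and then the member of $B$ wins, because the matching is maximal.

Primes refer to the tournament of survivors. We have $a'=\lfloor(a+m-1)/2\rfloor$ in Case 1 and $a'=a-1$ in Case 2. Let $m_d$ be the number of kept pairs that meet $H_d$. Since $H_d$ is an initial segment of the list,
\begin{equation}\label{eq:half}
\text{at most }\lceil(|H_d|-m_d)/2\rceil\text{ members of $H_d$ survive.}
\end{equation}
Suppose $b$ is free and, in Case 2, precedes $b^*$. Then every member of $A$ who beats $b$ lies in a kept pair with a player preceding $b$. In particular $\id_{A'}(b)=\id_A(b)$. For any other free player, $\id_A$ drops by at most one.

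Condition (i) is therefore preserved in Case 1. In Case 2, each survivor in $J$ has just eliminated a member of $B$, so its value of $\od_B$ also drops, and (i) is again preserved.

To check (ii), fix $0\le d\le a'$. First suppose that we are in Case 2 and $b^*\in H_{d+1}$. Then $m_{d+1}=a-1$ and $H'_d\subseteq H_{d+1}$, so \eqref{eq:half} gives
\[
|H'_d|\le\left\lceil\frac{f(d+1,a)-(a-1)}2\right\rceil=2^d(a-d)-a=f(d,a').
\]

Otherwise, $H'_d$ is exactly the set of survivors of $H_d$. We may assume that $H_d$ has a free member. Let $t\le d$ be the largest value of $\id_A$ among these free members. Then $t\ge1$, $m_t\ge t$, and $H'_d\subseteq H_t$. By monotonicity it suffices to prove $|H'_d|\le f(t,a')$. With $e=a-t+1$, \eqref{eq:half} gives
\[
|H'_d|\le\left\lceil\frac{(2^t-1)e-2t}{2}\right\rceil\le(2^t-1)\lceil e/2\rceil-t .
\]
So we are done if $a'-t+1\ge\lceil e/2\rceil$. In Case 2 this holds because $a'-t+1=e-1$ and $e\ge2$. In Case 1 we have $a'-t+1=\lfloor(e+m-t)/2\rfloor$, so it holds unless $m=t$ and $e$ is odd.

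In this last situation $e\ge3$, all matched members of $B$ lie in $H_t$, and all unmatched ones have $\id_A\le t$. Hence $H=H_t$. By (i) and Fact~\ref{fact}, $|J|\le2t-1<2^t$. Thus $n=a+1+|H|+|J|<2^t(e+1)$. As $n$ is a power of two and $e\ge 3$ is odd, it follows that $n\le2^t(e-1)$. Therefore
\[
|H'_d|\le n/2-a'-1\le2^t(e-1)/2-a'-1=f(t,a').\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:king}
Let $1\le d\le k$. If every player who beats $v$ loses to at least $d$ victims of $v$, and $\od(v)\ge n/2^d+d-1$, then $v$ is an SE winner. For every $d$, the bound on $\od(v)$ is best possible.
\end{corollary}

\begin{proof}
The counts in Theorem~\ref{thm:king} vanish below $d$. From $d$ on they are at most $n-a-1\le f(d,a)$.

For $d=k$ the bound is the number of rounds. For $d<k$ we extend the example of \cite{V10} for $d=1$. Let $a=n/2^d+d-2$, let $d$ members of $A$ beat all of $B$, and let $B$ beat the rest of $A$. If $v$ wins, its opponents lie in $A$ and win blocks of sizes $1,2,\dots,n/2$. Each of these blocks that meets $B$ must contain one of the $d$ special players. Hence $|B|\le\sum_{i=1}^d(n/2^i-1)=n-n/2^d-d$. But $|B|$ exceeds this by one.
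\end{proof}

For $n\ge 2^{d+2}$, the same example shows that $a-d+1$ cannot be replaced by $a-d+2$ in the first formula for $f(d,a)$, even for a single $d\ge1$. We do not know whether it suffices that, for every $d\le k$, at most $n-n/2^d-d$ members of $B$ have $\id_A\le d$.

\subsection{Completing a partial seeding}

A weak player in a sparsely perturbed tournament is far from being a king. For such players we fix a small part of the seeding by hand and complete it by a general theorem.

A \emph{skeleton} for $v$ is a set $F\ni v$ of players with integer \emph{levels} $\ell(w)\ge0$, where $\ell(v)=k$. A player $w\in F$ owns the \emph{slots} $(w,i)$ for $0\le i<\ell(w)$, and the slot $(w,i)$ has \emph{size} $2^i$. Each $w\in F\setminus\{v\}$ \emph{occupies} one slot $(u,\ell(w))$ with $u\to w$, and no slot is occupied twice. The other slots are \emph{open}, and their sizes sum to $n-|F|$. To \emph{fill} an open slot $(u,i)$ is to give it an $i$-block in $V\setminus F$ won by a victim of $u$. Filling all open slots with disjoint blocks gives a winning seeding for $v$.

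\begin{theorem}\label{thm:complete}
Fix $\gamma>0$ and $0<\Delta\le1/2$, and let $n$ be large. Let $F$ be a skeleton for $v$ with $|F|\le\sqrt n$ and an open slot of size $n/8$. Let $R\subseteq V\setminus F$ satisfy $\gamma n/\Delta\le|R|\le n/1024$, and call $u$ \emph{strong} if $\od_R(u)\ge\gamma n$. Suppose that:
\begin{enumerate}
\item[(R1)] Every open slot has a strong owner.
\item[(R2)] If $X\subseteq V$ and $C\subseteq R$ satisfy $|X|\ge\gamma n/8$ and $|C|\ge(1-\Delta)|R|/2$, then there are more than $n\sqrt k$ edges from $X$ to $C$, and more than $n\sqrt k$ from $C$ to $X$.
\item[(R3)] For every $y$ with $\od(y)\ge n/3$ and every set $S$ of at most nine players, there is a path $z_1\to z_2\to y$ with $z_1,z_2$ strong members of $R\setminus S$ and $\id_R(z_1)\ge\gamma n$.
\end{enumerate}
Then $v$ is an SE winner, and a winning seeding can be found in polynomial time from $F$ and $R$.
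\end{theorem}

The proof follows the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS06}. Our absorber is a king, which can win a block containing whichever players are left over at the end.

\begin{proof}
Call $u$ \emph{usable} if $\od_R(u)\ge\gamma n/4$. By Fact~\ref{fact}, at most $\gamma n/2+1$ members of $R$ are not usable.

\emph{Step 1: attaching a king.} Let $y$ have maximum out-degree in $T[V\setminus F]$, so that $\od(y)\ge n/3$. Let $A=N_{out}(y)\setminus F$ and $B=N_{in}(y)\setminus F$. By maximality, $\id_A(b)>\od_B(b)$ for all $b\in B$. At most nine players $b\in B$ have $\od_B(b)\le4$. For each of them choose a member of $A$ who beats it, and let $S$ be the set of chosen players. Take $z_1,z_2$ from (R3), and put $S'=S\cup\{y,z_1,z_2\}$.

Let $(u,k-3)$ be an open slot. Each of $N_{out}(u)$ and $N_{in}(z_1)$ contains at least $\gamma n/2-13$ usable members of $R\setminus S'$. From these choose disjoint sets $X_1\subseteq N_{out}(u)$ and $X_2\subseteq N_{in}(z_1)$ of size $\lceil\gamma n/8\rceil$. By (R2), fewer than $(1-\Delta)|R|/2$ members of $R$ lose to nobody in $X_1$, and fewer than $(1-\Delta)|R|/2$ beat nobody in $X_2$. More than $\Delta|R|\ge\gamma n$ members of $R$ remain, so one of them, $w$, is usable and outside $S'$. We obtain a path
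\[
u\to x_1\to w\to x_2\to z_1\to z_2\to y \qquad (x_1\in X_1,\ x_2\in X_2).
\]
Add its last six players to the skeleton at levels $k-3,\dots,k-8$, each occupying a slot of its predecessor. Call the new skeleton $F'$. Every open slot not owned by $y$ has a usable owner.

\emph{Step 2: the absorber.} Every $b\in B\setminus F'$ loses to a member of $A\setminus F'$. Indeed, the path avoids $S$ and removes at most five members of $A$, while $\od_B(b)\ge5$ implies $\id_A(b)\ge6$.

Moreover, some $P_0\subseteq A\setminus F'$ of size $O(\sqrt n\log n)$ contains, for each $b\in B\setminus F'$, a player who beats $b$. To see this, choose one player for each of the at most $2\sqrt n+1$ such $b$ with $\od_B(b)\le\sqrt n$. Every other $b$ loses to at least $\sqrt n-5$ members of $A\setminus F'$, so each greedy choice covers at least a $(\sqrt n-5)/n$ fraction of those that remain.

Extend $P_0$ to a set $P\subseteq A\setminus F'$ of size $n/512$, using players outside $R$. For any set $Y$ of $n/512-1$ players outside $F'\cup P$, the player $y$ is a king of $\{y\}\cup P\cup Y$ and beats at least half of this set. By Corollary~\ref{cor:king} with $d=1$, it wins a $(k-8)$-block on this set. It therefore suffices to fill the open slots not owned by $y$, using any players outside $F'\cup P$. Exactly $n/512-1$ players will be left over to form $Y$.

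\emph{Step 3: the other slots.} Regard $F'\cup P$ as used, and fix a constant $L$ with $(L+1)2^{-L}\le\gamma/16$. We fill each slot of size less than $2^L$ with unused victims of its owner in $R$. This takes at most $2^L|F'|=o(n)$ players. We fill each larger slot by merging $L$-blocks, each of which is won by a victim of the owner and contains exactly $L+1$ members of $R$. In total at most $\gamma n/16+o(n)\le\gamma n/8$ members of $R$ are used. So at all times every usable player has at least $\gamma n/8$ unused victims in $R$.

It remains to construct the next $L$-block for an owner $u$. Let $X$ be the set of unused players outside $R$. Then $|X|\ge n/512-1-|R|\ge n/1024-1$. By Fact~\ref{fact}, the set $X^+=\{x\in X:\od_X(x)\ge2^L\}$ has size at least $\gamma n/8$. Let $C$ be the set of unused members of $R$ with at least $2^L$ victims in $X^+$. By (R2),
\[
|C|\ge(1+\Delta)|R|/2-\gamma n/8\ge(1-\Delta)|R|/2 .
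\]
By (R2) again, some unused victim $x\in R$ of $u$ has $L$ victims $c_0,\dots,c_{L-1}$ in $C$. Give each $c_i$ exactly $i$ victims in $X^+$, at levels $0,\dots,i-1$. Give each of these players, if its level is $h$, another $2^h-1$ of its own victims in $X$. Fewer than $2^L$ choices are made from $X$, each from a list of at least $2^L$ players, so they can all be distinct. Now $c_i$ wins an $i$-block for each $i$, and hence $x$ wins the required $L$-block.
\end{proof}

\section{Generative Models for Tournaments}\label{sec:random}

We use the general model of \cite{KSV17}. Fix $0<\Delta<1/2$, and let $G$ be a graph on $V$ with minimum degree $\delta\ge(1/2+\Delta)n$. The edges of $G$ are oriented independently, with arbitrary probabilities in $[p,1-p]$. All other pairs are oriented arbitrarily in advance. Put
\[
\mu=p\delta .
\]
Taking $G$ complete gives the generalized random model, and in particular the CR Model, with $\mu=p(n-1)$.

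\begin{theorem}\label{thm:main}
Fix $c>0$, and suppose that $\mu\ge c\log n$. With probability $1-n^{-\Omega(1)}$, the following hold.
\begin{enumerate}
\item[(a)] Every player with at least $(\log n)^{C}$ wins is an SE winner, where $C$ depends only on $c$.
\item[(b)] If $c>1/2$, then the SE winners are exactly the players with at least $\log n$ wins.
\end{enumerate}
With the same probability, a randomized polynomial-time algorithm given $T$ finds all the corresponding seedings.
\end{theorem}

\begin{corollary}\label{cor:threshold}
If $\mu\ge k+\sqrt{k\ln k}$, where $k=\log n$, then with high probability every player is an SE winner. If $\mu\le k-\omega(\sqrt k)$, then for every $G$ there is an instance of the model in which, with high probability, some player is not.
\end{corollary}

We first outline the proof of Theorem~\ref{thm:main}. We view $T$ as a fixed tournament with a few random edges, as in the theory of randomly perturbed graphs and tournaments \cite{BFM03,KKS16}. (Spanning-tree results such as \cite{MP23} assume bounded degree, so they do not cover SE seedings.) A typical player has nearly $\mu$ random wins against strong players. As in \cite{MS21}, such victims are made to win large blocks. If there are too few of them, the smaller blocks go to weak victims, who use their own random wins in turn. When $\mu$ is noticeably above $k/2$, two such layers suffice. They form a skeleton, which Theorem~\ref{thm:complete} completes. Only polylogarithmically many players have few wins, and this lets us avoid a union bound over all $n$ players for the events that fail with probability $n^{-\Omega(1)}$.

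\paragraph{Setup}
Lowering $p$ only enlarges the class of models, so we may assume $\mu=ck$. We generate $T$ in two stages. First draw a tournament $T_0$ that agrees with the fixed pairs. If an edge of $G$ is to be oriented $u\to w$ in $T$ with probability $q$, orient it this way in $T_0$ with probability $(q-p)/(1-2p)$, independently of other edges. Then \emph{mark} each edge of $G$ independently with probability $2p$, and reorient each marked edge by a fair coin. The result has the distribution of $T$. If a marked edge points from $u$ to $w$, we call $w$ a \emph{marked victim} of $u$. This has probability $p$ for each $G$-neighbor $w$ of $u$. We condition on $T_0$ from now on.

Fix $0<\eta<1/2$, with $(1-\eta)c>1/2$ if $c>1/2$, and put
\[
\rho=\lceil(1-\eta)\mu\rceil,\quad r=\left\lceil\frac1{(1-\eta)c}\right\rceil,\quad K=k^{r+5},\quad\beta=\frac{\min\{\eta,\Delta\}}{2048},\quad\gamma=\frac{\beta^2}5 .
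\]
Let $R_0$ contain each player independently with probability $\beta$, and let $Q$ be the set of players outside $R_0$ with at least $2\gamma n$ victims in $R_0$. Let $W$ be the set of players with fewer than $2K$ wins in $T_0$. Let $U_0$ consist of $W$ and all $T_0$-victims of members of $W$. Let $U$ consist of $U_0$ and all marked victims of members of $W$. By Fact~\ref{fact}, $|U_0|=k^{O(1)}$. The set $U$ contains all victims in $T$ of members of $W$.

\begin{lemma}\label{lem:props}
With probability $1-n^{-\Omega(1)}$, we have $|R_0|=(1+o(1))\beta n$ and the following properties.
\begin{enumerate}
\item[(P0)] Every player lies in at most $k^2$ marked edges.
\item[(P1)] If $\od(v)\ge K$ and $Z$ is a set of at most $k^{r+2}$ players, then some victim of $v$ outside $R_0\cup Z$ has $\rho$ victims in $Q\setminus Z$.
\item[(P2)] No marked edge lies inside $W$. There are pairwise disjoint sets $S(w)$, for $w\in U$, such that $S(w)$ consists of $\rho$ victims of $w$ in $Q\setminus W$ and contains no victim of any member of $W\setminus\{w\}$.
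\item[(P3)] If $X\subseteq V$ and $C\subseteq R_0$ satisfy $|X|\ge\gamma n/8$ and $|C|\ge(1/2-2\Delta/3)\beta n$, then there are more than $n\sqrt k$ edges in each direction between $X$ and $C$.
\item[(P4)] For every $y$ with $\od(y)\ge n/3$, there are eleven paths $z_1\to z_2\to y$, disjoint except at $y$, such that $z_1,z_2\in R_0\setminus U$ and each of $\od_{R_0}(z_1)$, $\od_{R_0}(z_2)$, $\id_{R_0}(z_1)$ is at least $2\gamma n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (P0) follows from the Chernoff bound, since the mean is $O(k)$.

Let $\Sigma$ be the set of players with at least $\beta n$ wins in $T_0$, and let $\Sigma'\subseteq\Sigma$ consist of those who also have at least $\beta n$ losses in $T_0$. By Fact~\ref{fact}, $|V\setminus\Sigma'|\le4\beta n+2$. Consider the following $O(n)$ sets: $V$, the in- and out-neighborhoods in $T_0$, the neighborhoods in $G$, and the intersections of all these with $\Sigma$ and with $\Sigma'$. With probability $1-n^{-\omega(1)}$, the set $R_0$ contains a $(1+o(1))\beta$ fraction of each one that has size at least $k^2$. Fix such an $R_0$. Given (P0), every member of $\Sigma$ beats at least $2\gamma n$ members of $R_0$, and every member of $\Sigma'$ also loses to at least $2\gamma n$ of them. In particular $\Sigma\setminus R_0\subseteq Q$.

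For any set $Z$ of $o(n)$ players, each player $w$ has at least $(1-\eta/2)\delta$ neighbors in $G$ that lie in $\Sigma\setminus(R_0\cup Z)$. So if these edges are unexposed, the Chernoff bound gives
\begin{equation}\label{eq:lucky}
\Pr[\,w\text{ has fewer than $\rho$ marked victims in }\Sigma\setminus(R_0\cup Z)\,]=n^{-\Omega(1)} .
\end{equation}

\emph{Proof of (P1).} By (P0), we need only consider players $v$ with at least $K-k^2$ wins in $T_0$. Fix a set $N$ of $\lceil K/2\rceil$ of the $T_0$-victims of $v$ outside $R_0$. For $w\in N$, the events that $w$ has $\rho$ marked victims in $\Sigma\setminus(R_0\cup N)$ are independent. By \eqref{eq:lucky}, at least $K/4$ of them occur, except with probability $e^{-\Omega(K)}$. This survives a union bound over $v$. Now let $Z$ be arbitrary with $|Z|\le k^{r+2}$. By (P0), at most $k^2$ of these players $w$ fail to be victims of $v$ in $T$, and at most $(k^2+1)|Z|$ lie in $Z$ or have a marked victim in $Z$. This excludes fewer than $K/4$ players.

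\emph{Proof of (P2).} Expose the edges meeting $W$, which determines $U$. We use \eqref{eq:lucky} and the bounds $|U_0|^2p=n^{-1+o(1)}$ and $|W|^2np^2=n^{-1+o(1)}$. With probability $1-n^{-\Omega(1)}$, none of the exposed edges inside $U_0$ is marked, no player is a marked victim of two members of $W$, and each $w\in W$ has a set $S(w)$ of $\rho$ marked victims in $\Sigma\setminus(R_0\cup U_0)$. We may also assume $|U|\le K_U:=|U_0|+k^2|W|=k^{O(1)}$.

Next expose the edges between $U\setminus W$ and $V\setminus U$. By the same estimates, with probability $1-n^{-\Omega(1)}$ each $w\in U\setminus W$ has a set $S(w)$ of $\rho$ marked victims in $\Sigma\setminus(R_0\cup U)$, and these sets are disjoint. The sets from the first stage lie in $U\setminus U_0$, and those from the second lie outside $U$. Every victim of $v\in W$ lies in $U_0$ or is a marked victim of $v$. So (P2) follows.

\emph{Proof of (P3).} Every player has at least $(\Delta/3-o(1))\beta n$ neighbors in $G$ that lie in $C$. Hence $\Omega(n^2)$ edges of $G$ join $X$ to $C$. The number of them that are marked and point in a given direction has mean $\Omega(nk)$. It is at most $n\sqrt k$ with probability $e^{-\Omega(nk)}$, and there are at most $4^n$ choices of $(X,C)$.

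\emph{Proof of (P4).} Condition only on the edges meeting $W$, with $|U|\le K_U$. By (P0), it is enough to treat $y\in\Sigma$ and to find the paths in $R_0\setminus U$ with $z_2\in\Sigma$ and $z_1\in\Sigma'$. Let $M$ be a large constant.

We first show that every $y\in\Sigma$ loses to at least $M$ members of $(R_0\cap\Sigma)\setminus U$. Put $K_1=2(K_U+k^2+M)/\beta$. If $y$ loses in $T_0$ to at least $K_1$ members of $\Sigma$, the claim follows from the choice of $R_0$ and (P0). By Fact~\ref{fact}, at most $2K_1+1=k^{O(1)}$ players $y\in\Sigma$ remain. Each has $\Omega(n)$ neighbors in $G$ that lie in $(R_0\cap\Sigma)\setminus U$, so it is a marked victim of at least $M$ of them with probability $1-n^{-\Omega(1)}$.

Now fix $y\in\Sigma$, expose the edges at $y$, and choose a set $I$ of $M$ such players who beat $y$, if they exist. Each $z\in I$ has $\Omega(n)$ neighbors in $G$ that lie in $(R_0\cap\Sigma')\setminus(U\cup I\cup\{y\})$. It loses to fewer than eleven of them with probability at most $n^{-\theta}$, where $\theta>0$ does not depend on $M$. These events are independent over $z\in I$. So the probability that at least $M-10$ of them occur is at most $2^Mn^{-\theta(M-10)}$, which is $O(n^{-2})$ for large $M$. Otherwise, eleven disjoint paths can be chosen greedily. A union bound over $y$ finishes the proof.
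\end{proof}

\begin{lemma}\label{lem:finish}
Assume the conclusions of Lemma~\ref{lem:props}. Let $F$ be a skeleton for $v$ with $|F|\le\sqrt n$ and an open slot of size $n/8$. If all open slots are owned by members of $Q$, and $|F\cap(R_0\setminus U)|\le1$, then $v$ is an SE winner.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:complete} with $R=R_0\setminus F$. The bounds on $|R|$ hold by the choice of $\beta$ and $\gamma$. Deleting $F$ changes each degree by at most $\sqrt n$. So (R1) follows from the definition of $Q$, and (R2) follows from (P3). For (R3), note that $F\cup S$ contains $z_1$ or $z_2$ for at most ten of the eleven paths in (P4).
\end{proof}

Our skeletons all use one operation. To \emph{support} a player $w$ of level $j$ by a set of $\rho$ victims in $Q$ is to let these victims occupy the $\min\{j,\rho\}$ largest slots of $w$, leaving all of their own slots open. The slots $(w,i)$ with $i<j-\rho$ must then be occupied by other players.

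\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume the conclusions of Lemma~\ref{lem:props}.

(a) Let $\od(v)\ge K$. Apply (P1) repeatedly, with $Z$ consisting of $v$ and all players chosen so far. This gives a set $I$ of $(3k)^r$ victims of $v$ outside $R_0$, each with its own set of $\rho$ victims in $Q\setminus(I\cup\{v\})$, and these sets are disjoint. The process can be carried out because $1+(3k)^r(\rho+1)\le k^{r+2}$.

We let members of $I$ occupy all $k$ slots of $v$. Each member of $I$ that is placed is supported by its own set, and its remaining slots are occupied by further members of $I$. Along such a chain the level drops by more than $\rho$ at each step, and $r\rho\ge k$. So for each slot of $v$ we need an out-tree in $T[I]$ of depth at most $r-1$ in which each vertex has at most $k$ children.

Every tournament on $(3k)^h$ players contains the complete $k$-ary out-tree of depth $h$. Indeed, for $h\ge1$ a player of maximum out-degree has at least $k(3k)^{h-1}$ victims, which we split into $k$ groups and treat inductively. Hence $I$ contains the $k$ disjoint trees that we need.

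In the resulting skeleton, all open slots belong to $Q$, and no player except possibly $v$ lies in $R_0$. A member of $Q$ has level $k-2$, so a slot of size $n/8$ is open. Lemma~\ref{lem:finish} applies.

(b) A player with fewer than $k$ wins cannot survive $k$ rounds. By (a), it remains to treat players $v$ with $k\le\od(v)<K$. By (P0), such a player lies in $W$. Support $v$ by $S(v)$. If $\rho<k$, let any $k-\rho$ other victims of $v$ occupy its remaining slots. Each such victim $w$ lies in $U$ and has level less than $k-\rho\le\rho$, so supporting it by $S(w)$ occupies all of its slots. By (P2), all these players are distinct. The skeleton meets $R_0$ only inside $U$, and a member of $Q$ has level $k-1$. Lemma~\ref{lem:finish} applies again.

The algorithm samples $R_0$ and computes $Q$. In (a) it finds the skeleton greedily. In (b) it chooses the $k$ opponents of $v$, with the top $\min\{\rho,k\}$ in $Q$, and finds their supporting sets by bipartite matching. It then runs the algorithm of Theorem~\ref{thm:complete}. It needs no knowledge of $T_0$, $G$, or the marked edges.
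\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
For the first claim, we may assume $\mu=k+\sqrt{k\ln k}$. By Theorem~\ref{thm:main}(b), it is enough to show that every player has at least $k$ wins. Generate $T$ in two stages with this value of $p$, and let $s(w)$ be the number of wins of $w$ in $T_0$. Players with $s(w)\ge2k^2$ keep at least $k$ wins by (P0). The other players have $O(k^4)$ wins in $T_0$ in total, and with high probability none of these is marked.

A player with $s(w)<k$ loses at least $\delta-k$ edges of $G$ in $T_0$, and each is reversed with probability $p$. Let $Z\sim\mathrm{Bin}(\delta-k,p)$, let $m=\mu-o(1)$ be its mean, and put $t=m-k$. By Fact~\ref{fact}, at most $2j+1$ players have $s(w)\le j$. So the failure probability is at most $o(1)$ plus
\[
\sum_{w:\,s(w)<k}\Pr[Z<k-s(w)]\le2\sum_{j\ge1}\Pr[Z\le k-j]\le2\sum_{j\ge1}e^{-(t+j)^2/(2m)}\le\frac{2m}{t}e^{-t^2/(2m)}.
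\]
The last expression is $O(1/\sqrt{\ln k})$.

For the second claim, let a vertex of degree $\delta$ lose all of its fixed matches and win each random match with probability $p$. By Chebyshev's inequality, it has fewer than $k$ wins with high probability.
\end{proof}

\subsection{Counting the non-winners in the CR Model}

In the CR Model, $T_0$ is the transitive tournament given by the ranking, and we can be more precise.

\begin{theorem}\label{thm:cr}
Let $N$ be the number of players who are not SE winners in the CR Model, and let $\mu=p(n-1)$ and $k=\log n$.
\begin{enumerate}
\item[(a)] If $\mu=k+\sqrt{k(\ln k-2\ln\ln k-\ln(2\pi)+2t)}$ for a fixed real $t$, then $N$ converges in distribution to a Poisson variable with mean $e^{-t}$. In particular, the probability that every player is an SE winner tends to $\exp(-e^{-t})$.
\item[(b)] Suppose $\mu=ck$, where $0<c<1$ is fixed and $1/c$ is not an integer. Put $q=\lfloor1/c\rfloor$. Then with high probability
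\[
N=(1+o(1))\,\frac{((1-qc)k)^q}{q!}.
\]
\end{enumerate}
\end{theorem}

For $c<1/2$, part (b) gives $\Omega(k^2)$ non-winners, while by Fact~\ref{fact} fewer than $2k$ players have fewer than $k$ wins. So the constant $1/2$ in Theorem~\ref{thm:main}(b) cannot be reduced.

\begin{proof}
(a) By Theorem~\ref{thm:main}(b), it suffices to count the players with fewer than $k$ wins. As in the previous proof, with high probability these are all among the $k$ weakest players, and no edge between two of the $k$ weakest is marked. For $0\le s<k$, the player with $s$ weaker players then has $s+Z_s$ wins, where $Z_s$ counts its wins against the top $n-k$ players. The $Z_s$ are independent, and each is within total variation distance $O(k^2/n)$ of a Poisson variable $Z$ with mean $\mu$.

We are thus counting independent events whose probabilities are $\Pr[Z<k-s]=o(1)$. It suffices to show that these probabilities sum to $e^{-t}+o(1)$. Their sum is
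\[
\sum_{j=1}^kj\Pr[Z=k-j]=\Pr[Z=k]\sum_{j=1}^kj\Big(\frac k\mu\Big)^j\prod_{i<j}\Big(1-\frac ik\Big).
\]
Write $\mu=k+x\sqrt k$, so that $x\sim\sqrt{\ln k}$. Stirling's formula gives $\Pr[Z=k]\sim e^{-x^2/2}/\sqrt{2\pi k}$. Also $\sum_{j\ge1}j(k/\mu)^j\sim k/x^2$. All but a vanishing fraction of this series comes from $j\le\sqrt{k/x}$, where the product is $1-o(1)$. So the sum is asymptotic to $\sqrt{k/(2\pi)}\,e^{-x^2/2}/x^2$, which tends to $e^{-t}$.

(b) For an integer $\sigma\ge1$, define $\tau_\sigma(j)=1+\sum_{0\le i<j-\sigma}\tau_\sigma(i)$, which is nondecreasing in $j$. This counts the vertices of the tree whose root has level $j$, and in which a vertex of level $j'$ has one child of each level $0\le i<j'-\sigma$. A vertex at depth $h$ corresponds to a sequence of $h$ drops in level, each greater than $\sigma$, with sum at most $j$. Hence
\[
\tau_\sigma(k)=\sum_{h\ge0:\ h(\sigma+1)\le k}\binom{k-h\sigma}{h}.
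\]
If $\sigma\sim c'k$ with $1/(q+1)<c'<1/q$, this is asymptotic to $((1-qc')k)^q/q!$. Put $\rho'=\lceil(1+\eta)\mu\rceil$. Since $\eta$ can be arbitrarily small, it suffices to prove that with high probability $\tau_{\rho'}(k)-1\le N\le\tau_\rho(k)-1$.

Assume the conclusions of Lemma~\ref{lem:props}. Here $W$ consists of the $2K$ weakest players, and $T[W]$ is transitive by (P2). Every player outside $W$ has at least $K$ wins and so is an SE winner. Let $v\in W$ have at least $\tau_\rho(k)-1$ weaker players. Place the tree counted by $\tau_\rho(k)$ on $v$ and these players, with $v$ at the root and every parent stronger than its children. Support each vertex $w$ of the tree by $S(w)$. This skeleton satisfies Lemma~\ref{lem:finish}, which proves the upper bound.

For the lower bound, the Chernoff bound shows that with high probability no member of $W$ has more than $\rho'$ victims outside $W$. We claim that a $j$-block won by $w\in W$ then contains at least $\tau_{\rho'}(j)$ players who are no stronger than $w$. Indeed, at least $j-\rho'$ of the $j$ opponents of $w$ lie in $W$, and hence are weaker than $w$. They win disjoint blocks of distinct levels, so the claim follows by induction and the monotonicity of $\tau_{\rho'}$. The $\tau_{\rho'}(k)-1=O(k^q)$ weakest players all lie in $W$, so none of them is an SE winner.
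\end{proof}

\end{document}
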